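\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\newcommand{\g}{\mathfrak g}
\newcommand{\dd}{\mathfrak d}
\newcommand{\dde}{\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}}

\begin{document}
\title{Energy Conservation in Discrete\\ Nonholonomic LL Systems%
\footnote{AMS Subject Classification 37J60, 70F25, 65P10}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Fedorov and Zenkov found, by two separate computations, that their discrete
Suslov top and discrete Chaplygin sleigh conserve the reduced constrained energy
exactly. We derive both results from one application of the Pythagorean theorem
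in the space of matrices. The proof uses no coordinates on the group and is the
same in every dimension.
\end{abstract}

\tableofcontents

\section{Introduction}

Moser and Veselov \cite{MV} discretized the free rigid body by means of a
variational principle, and the reduction of such principles on Lie groups was
carried out in \cite{BS,MPS}. Nonholonomic constraints were incorporated into
discrete mechanics in \cite{CM}; see also \cite{MP}. The resulting integrators
do not conserve energy in general. Conservation can be enforced by varying the
time step \cite{C} or by passing to discrete gradient methods \cite{CFHM}.

In \cite{FZ}, Fedorov and Zenkov applied the principle of \cite{CM} to LL
systems, in which the Lagrangian and the constraints are both left-invariant.
They discovered that their discretizations of the Suslov problem on $SO(3)$ and
of the Chaplygin sleigh on $SE(2)$ conserve the reduced constrained energy of
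the continuous system, although the step is fixed (\cite[Theorems 6.2 and
7.3]{FZ}; we use the numbering of the 2004 preprint). This conservation law is
also the basis of their description of the heteroclinic trajectories, which we
do not revisit.

The proofs in \cite{FZ} treat one system at a time. The admissible
displacements are parameterized, the momentum and its coadjoint image are found
in components, and both are substituted into the energy, which is then expanded.
Garc\'ia-Naranjo and Jim\'enez \cite[Section 7]{GJ} returned to the Suslov case,
again by direct calculation, and showed that the integral is generically lost
for another natural discrete Lagrangian. We know of no proof of a different kind.

Our aim is to remove these computations. For a displacement $W$, the momenta at
the two ends of the step are represented by the matrices $W-I$ and $I-W^{-1}$.
{\em These matrices have the same length, and their sum lies in the constraint
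subspace. Hence their projections onto that subspace have the same length.} This
is the conservation law. The argument also covers the multidimensional Suslov
problem and sleigh, for which we have not found the result in the literature.

Two earlier ideas are used. The first is to regard the Moser--Veselov system as
a constrained motion in the linear space of matrices; see \cite{MV,MZ}. The
second, and the closest to our argument, is due to Ferraro, Iglesias, and
Mart\'in de Diego \cite[Theorem 1]{FIM}, who obtain energy conservation by
composing an isometry with a reflection in the constraint distribution. Their
integrator is a different one, with the reflection built into its definition,
and their theorem requires a bi-invariant metric. The observation made here is
that the systems of \cite{FZ} already contain such a reflection, provided one
works in the space of matrices instead of the Lie algebra. There left invariance
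is enough.

The material is arranged as follows. In Section 2 we derive the discrete
equations of motion. Section 3 contains the proof of the conservation law. In
Sections 4 and 5 we write the integral in coordinates for the Suslov problem and
the sleigh, and recover the statements of \cite{FZ}.

\section{Discrete Euler--Poincar\'e--Suslov Equations}

This section is standard. We include it to fix the notation and to make the
paper self-contained.

\paragraph{Discrete LL Systems.}
Let $G$ be a Lie group with Lie algebra $\g$, and let $\dd\subset\g$ be the
{\em constraint subspace}, the common kernel of independent covectors
$a^1,\dots,a^s$. Denote by $A^j$ the left-invariant one-form that equals $a^j$
at the identity. A discrete LL system is specified by $\dd$, a {\em discrete
Lagrangian} $L_d(g,h)=l_d(g^{-1}h)$, and a set $\mathcal S\subset G$ of
{\em admissible displacements}. A sequence $g_0,\dots,g_N$ is admissible if
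all $W_k=g_k^{-1}g_{k+1}$ lie in $\mathcal S$. The admissible variations are
\begin{equation}\label{var}
\delta g_k=g_k\eta_k,\qquad \eta_k\in\dd,\qquad \eta_0=\eta_N=0 .
\end{equation}

The {\em discrete body momentum} $P_k\in\g^*$ is defined by
\begin{equation}\label{P}
\langle P_k,\eta\rangle=-\dde L_d(g_ke^{\varepsilon\eta},g_{k+1})
=\dde l_d(e^{\varepsilon\eta}W_k).
\end{equation}
Since $e^{\varepsilon\Ad_W\eta}\,W=We^{\varepsilon\eta}$, we also have
\begin{equation}\label{AdP}
\langle \Ad^*_{W_k}P_k,\eta\rangle=\dde L_d(g_k,g_{k+1}e^{\varepsilon\eta}).
\end{equation}

\paragraph{The Equations of Motion.}
The following is \cite[Theorem 3.2]{FZ}.

\begin{theorem}\label{eps.thm}
For an admissible sequence, the conditions below are equivalent:
\begin{itemize}
\item[(i)] The sum $\sum L_d(g_k,g_{k+1})$ is stationary under the variations
\eqref{var}.
\item[(ii)] For $0<k<N$, the covector $D_1L_d(g_k,g_{k+1})+D_2L_d(g_{k-1},g_k)$
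is a linear combination of the $A^j(g_k)$.
\item[(iii)] The sum $\sum l_d(W_k)$ is stationary under the variations
$\delta W_k=W_k(\eta_{k+1}-\Ad_{W_k^{-1}}\eta_k)$, with $\eta_k$ as in
\eqref{var}.
\item[(iv)] For $0\le k<N-1$, the discrete Euler--Poincar\'e--Suslov equations
\begin{equation}\label{eps}
P_{k+1}=\Ad^*_{W_k}P_k+\sum_{j=1}^s\lambda_{k,j}\,a^j
\end{equation}
hold with some multipliers $\lambda_{k,j}$.
\end{itemize}
\end{theorem}

\begin{proof}
Replacing $g_k$ by $g_ke^{\varepsilon\eta_k}$ replaces $W_k$ by
$e^{-\varepsilon\eta_k}W_ke^{\varepsilon\eta_{k+1}}$, so (iii) restates (i).
The $\eta_k$ are independent, and by \eqref{P} and \eqref{AdP} the term of the
first variation that contains $\eta_k$ is
\[
\langle D_1L_d(g_k,g_{k+1})+D_2L_d(g_{k-1},g_k),\,g_k\eta_k\rangle
=\langle \Ad^*_{W_{k-1}}P_{k-1}-P_k,\,\eta_k\rangle .
\]
The left side vanishes for all $\eta_k\in\dd$ exactly when (ii) holds, and the
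right side exactly when (iv) holds.
\end{proof}

Equations \eqref{eps} say that $P_{k+1}$ and $\Ad^*_{W_k}P_k$ agree on $\dd$.
They may admit several solutions $W_{k+1}\in\mathcal S$. The conservation law
below holds for all of them.

\section{Conservation of the Reduced Constrained Energy}

\paragraph{Rigid Bodies in the Space of Matrices.}
From now on $G$ is $SO(n)$ or $SE(n)$, the latter realized by the matrices
$\left(\begin{smallmatrix}R&x\\0&1\end{smallmatrix}\right)$ with $R\in SO(n)$.
Let $\mathcal M$ consist of all $n\times n$ matrices in the first case, and of
the $(n+1)\times(n+1)$ matrices with zero last row in the second. This space
contains $\g$ and all differences of elements of $G$.

A symmetric positive-definite {\em mass tensor} $\mathbb J$ defines an inner
product
\[
(X,Y)=\tr(X\mathbb JY^T),\qquad |X|^2=(X,X),
\]
on $\mathcal M$. Left multiplication by $g\in G$ rotates the columns of
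$X\in\mathcal M$, and therefore
\begin{equation}\label{inv}
(gX,gY)=(X,Y).
\end{equation}
The continuous Lagrangian is $\frac12|\dot g|^2$, and the discrete Lagrangian
of \cite{MV,FZ} is, up to a constant factor and an additive constant,
\begin{equation}\label{Ld}
L_d(g_k,g_{k+1})=\tfrac12|g_{k+1}-g_k|^2 .
\end{equation}

Choose a basis $\xi_i$ of $\dd$, with Gram matrix $K_{ij}=(\xi_i,\xi_j)$. The
{\em reduced constrained energy} of $P\in\g^*$ is
\[
\mathcal E(P)=\tfrac12\,p^TK^{-1}p,\qquad p_i=\langle P,\xi_i\rangle .
\]
Write $X=X_\parallel+X_\perp$ for the orthogonal decomposition of
$X\in\mathcal M$ with $X_\parallel\in\dd$. If $P$ agrees with $(X,\cdot)$ on
$\dd$, then $K^{-1}p$ is the coordinate vector of $X_\parallel$, so that
$\mathcal E(P)=\frac12|X_\parallel|^2$.

\paragraph{The Conservation Law.}
We can now state and prove the main result.

\begin{theorem}\label{main}
Suppose that
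\begin{equation}\label{cond}
W-W^{-1}\in\dd\qquad\text{for all }W\in\mathcal S .
\end{equation}
Then every solution of \eqref{eps} with the Lagrangian \eqref{Ld} satisfies
$\mathcal E(P_{k+1})=\mathcal E(P_k)$.
\end{theorem}

\begin{proof}
Put $u=W_k-I$ and $v=I-W_k^{-1}$. By \eqref{P}, \eqref{AdP}, and \eqref{inv},
\begin{equation}\label{uv}
\begin{aligned}
\langle P_k,\eta\rangle&=(g_{k+1}-g_k,\;g_k\eta)=(u,\eta),\\
\langle \Ad^*_{W_k}P_k,\eta\rangle&=(g_{k+1}-g_k,\;g_{k+1}\eta)=(v,\eta).
\end{aligned}
\end{equation}
Thus $\mathcal E(P_k)=\frac12|u_\parallel|^2$ and
$\mathcal E(P_{k+1})=\frac12|v_\parallel|^2$. Since $u=W_kv$, we have $|u|=|v|$.
Since $u+v\in\dd$, we have $u_\perp=-v_\perp$. By the Pythagorean theorem,
$|u_\parallel|=|v_\parallel|$.
\end{proof}

In \cite{FZ} one has $\mathcal S=\exp\dd$, and in both examples $\dd$ is the odd
part of $\g$ with respect to a reflection. This is all that is needed for
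\eqref{cond}.

\begin{lemma}\label{odd}
Let $\sigma$ be a diagonal matrix with entries $\pm1$, and let
\[
\dd=\{\xi\in\g\mid\sigma\xi\sigma=-\xi\}.
\]
Then $\mathcal S=\exp\dd$ satisfies \eqref{cond}.
\end{lemma}

\begin{proof}
For any $W\in G$, the matrix $W-W^{-1}$ belongs to $\mathcal M$ and has the
skew-symmetric rotation block $R-R^T$, so it lies in $\g$. If $W\in\exp\dd$,
then $\sigma W\sigma=W^{-1}$, so conjugation by $\sigma$ changes the sign of
$W-W^{-1}$.
\end{proof}

\paragraph{Remark.}
Let $\adj K$ be the adjugate of $K$, and set
\begin{equation}\label{E}
E=p^T(\adj K)\,p=2\det K\cdot\mathcal E .
\end{equation}
For fixed $W_k$, formulas \eqref{uv} show that $E(\Ad^*_{W_k}P_k)-E(P_k)$ is a
polynomial in the entries of $\mathbb J$. It vanishes on the open set of
positive-definite tensors. Hence $E$ is an integral for {\em every} symmetric
$\mathbb J$, including degenerate ones.

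\paragraph{Remark.}
The momentum conservation found in \cite{FZ} for balanced bodies follows as
well. In the setting of Lemma \ref{odd}, suppose that $\mathbb J$ commutes with
$\sigma$. Then conjugation by $\sigma$ is an isometry of $\mathcal M$ that acts
as $-1$ on $\dd$ and fixes $u-v=W_k+W_k^{-1}-2I$. Therefore
$u_\parallel=v_\parallel$, and each $p_i$ is conserved. In the notation of
Sections 4 and 5, these are the cases $J_{13}=J_{23}=0$ and $a=0$.

\paragraph{Arbitrary Left-Invariant Constraints.}
For a general subspace $\dd$, one can take \eqref{cond} as the definition of the
discrete constraint. The next statement is not needed in the sequel.

\begin{proposition}\label{any}
For any subspace $\dd\subset\g$, the set
$\mathcal S=\{W\in G\mid W-W^{-1}\in\dd\}$ is, near $I$, a submanifold with
tangent space $\dd$ at $I$. On a suitable neighborhood $U$ of $I$ in
$\mathcal S$, equations \eqref{eps} define a single-valued map $U\to U$ that
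conserves $\mathcal E$.
\end{proposition}

\begin{proof}
The map $W\mapsto\frac12(W-W^{-1})$ sends $G$ to $\g$, and its differential at
$I$ is the identity. This gives the first claim. The map
$W\mapsto(W-I)_\parallel$ from $\mathcal S$ to $\dd$ also has the identity as
its differential at $I$, so it takes some neighborhood $U$ diffeomorphically
onto a ball centered at $0$. Equations \eqref{eps} read
$(W_{k+1}-I)_\parallel=v_\parallel$. If $W_k\in U$, then $v_\parallel$ lies in
this ball, because $|v_\parallel|=|u_\parallel|$. Hence there is exactly one
solution $W_{k+1}\in U$.
\end{proof}

\section{Discrete Suslov System on $SO(n)$}

Here $G=SO(n)$, and as in \cite{FZ} we write $J$ for $\mathbb J$ and $\Omega_k$
for $W_k$. The Suslov constraint subspace, introduced for general $n$ in
\cite{FK}, is spanned by
\[
\xi_i=e_ie_n^T-e_ne_i^T,\qquad 1\le i\le n-1 .
\]
It is the subspace of Lemma \ref{odd} for $\sigma=\diag(1,\dots,1,-1)$.

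Only the skew-symmetric part of $(\Omega_k-I)J$ contributes to the first line of
\eqref{uv}, so $\langle P_k,\eta\rangle=\frac12\tr(M_k\eta^T)$, where
$M_k=\Omega_kJ-J\Omega_k^T$. Equations \eqref{eps} become the discrete Suslov
system
\begin{equation}\label{suslov}
M_{k+1}=\Omega_k^TM_k\Omega_k+\Lambda_k,\qquad
\Lambda_k\in so(n-1),\quad\Omega_k\in\exp\dd .
\end{equation}
Omitting the time index, we have
\begin{equation}\label{pK}
p_i=M_{in},\qquad K_{ij}=J_{ij}+J_{nn}\delta_{ij},\qquad 1\le i,j\le n-1 .
\end{equation}

For $n=3$, put $M_1=-M_{23}$ and $M_2=M_{13}$. An admissible displacement is
then a rotation about an axis in the plane $(e_1,e_2)$, and is described by the
Euler--Rodrigues parameters $(q_0,q_1,q_2,0)$. The second part of the next
theorem is \cite[Theorem 6.2]{FZ}.

\begin{theorem}\label{sus.thm}
For every $n$ and every symmetric $J$, system \eqref{suslov} has the integral
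$E=p^T(\adj K)\,p$, with $p$ and $K$ given by \eqref{pK}. For $n=3$,
\begin{align}
E&=(J_{11}+J_{33})M_1^2+2J_{12}M_1M_2+(J_{22}+J_{33})M_2^2\label{quad}\\
&=4\left[(J_{22}+J_{33})q_1^2-2J_{12}q_1q_2+(J_{11}+J_{33})q_2^2\right]
\nonumber\\
&\qquad\times\left[(J_{13}q_1+J_{23}q_2)^2
+\big((J_{11}+J_{33})(J_{22}+J_{33})-J_{12}^2\big)q_0^2\right].\label{quart}
\end{align}
\end{theorem}

\begin{proof}
Conservation of $E$ follows from Theorem \ref{main}, Lemma \ref{odd}, and the
remark containing \eqref{E}. For $n=3$ we have $p=(M_2,-M_1)^T$, which gives
\eqref{quad}.

It remains to rewrite $E$ in the parameters $q_i$. Put $q=(q_1,q_2)^T$,
$z=(q_2,-q_1)^T$, and $w=(J_{13},J_{23})^T$. The Euler--Rodrigues formula reads
\[
\Omega=\begin{pmatrix}I-2zz^T&2q_0z\\-2q_0z^T&1-2z^Tz\end{pmatrix},
\]
and the last column of $\Omega J-J\Omega^T$ gives
\[
\tfrac12\,p=q_0Kz+(z^Tz)\,w-(z^Tw)\,z=q_0Kz+(q^Tw)\,q .
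\]
The second equality holds because $q$ and $z$ are orthogonal and of equal
length. Using $z^Tq=0$ and $q^T(\adj K)\,q=z^TKz$, we get
\[
E=4\,(z^TKz)\left[q_0^2\det K+(q^Tw)^2\right],
\]
which is \eqref{quart}.
\end{proof}

\section{Discrete Chaplygin Sleigh}

Now let $G=SE(n)$ and $\sigma=\diag(-1,1,\dots,1)$. The subspace of Lemma
\ref{odd} consists of the elements of $se(n)$ that vanish outside the first row
and the first column. This is the constraint subspace of the multidimensional
sleigh in \cite[Section 5]{FZ}. As before, $\mathcal S=\exp\dd$.

For $n=2$, consider a sleigh of mass $m$ whose center of mass has coordinates
$(a,b)$ in the body frame, and let $J$ be the moment of inertia about this
point. The mass tensor and a basis of $\dd$ are
\[
\mathbb J=\begin{pmatrix}
\frac J2+ma^2&mab&ma\\ mab&\frac J2+mb^2&mb\\ ma&mb&m\end{pmatrix},\quad
\xi_\theta=\begin{pmatrix}0&-1&0\\1&0&0\\0&0&0\end{pmatrix},\quad
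\xi_1=\begin{pmatrix}0&0&1\\0&0&0\\0&0&0\end{pmatrix}.
\]
The corresponding components of the momentum are denoted by $p_\theta$ and
$p_1$. The second part of the next theorem is \cite[Theorem 7.3]{FZ}.

\begin{theorem}\label{sl.thm}
For every $n$ and every symmetric $\mathbb J$, the discrete sleigh has the
integral \eqref{E}. For $n=2$,
\[
E=mp_\theta^2+2bm\,p_\theta p_1+\big(J+m(a^2+b^2)\big)p_1^2 .
\]
\end{theorem}

\begin{proof}
Conservation follows from Theorem \ref{main}, Lemma \ref{odd}, and the remark
containing \eqref{E}. For $n=2$, the Gram matrix of $\xi_\theta,\xi_1$ is
\[
K=\begin{pmatrix}J+m(a^2+b^2)&-mb\\-mb&m\end{pmatrix}.\qedhere
\]
\end{proof}

\paragraph{Remark.}
For comparison, we recover the coordinate form in which the map is given in
\cite{FZ}. Let $W_k$ have rotation angle $\Delta\theta$ and translation part
$(V_1,V_2)$. Pairing $u=W_k-I$ with $\xi_\theta$ and $\xi_1$ gives
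\begin{align*}
p_{\theta,k}&=(J+ma^2+mb^2)\sin\Delta\theta+amV_2-bmV_1,\\
p_{1,k}&=mV_1-am(1-\cos\Delta\theta)-bm\sin\Delta\theta .
\end{align*}
Since $\sigma W_k\sigma=W_k^{-1}$, we have
\[
u-v=u+\sigma u\sigma=2\begin{pmatrix}
\cos\Delta\theta-1&0&0\\0&\cos\Delta\theta-1&V_2\\0&0&0\end{pmatrix},
\]
and pairing this matrix with $\xi_\theta$ and $\xi_1$ gives
\[
p_{\theta,k+1}=p_{\theta,k}-2amV_2,\qquad
p_{1,k+1}=p_{1,k}+2am(1-\cos\Delta\theta).
\]

\section{Conclusions}

The two energy integrals of \cite{FZ} have a common origin. The discrete
Lagrangian is half the squared length of a chord in the space of matrices, and
the discrete constraint places the sum of the two body representations of that
chord in the constraint subspace. Neither fact depends on the dimension, and by
Proposition \ref{any} the second can be arranged for any left-invariant
constraint on $SO(n)$ or $SE(n)$. The question raised in \cite{FZ} of whether
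the multidimensional systems admit completely solvable discretizations is not
settled by this single integral.

\end{document}
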